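# Algebraic curves in the ball with short boundary components: the sharp exponents

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $B$ be the unit ball in $\mathbb C^2$ and $S=\partial B$. The *boundary components* of a complex curve $A$ are the connected components of $A\cap S$. We call $A$ *transverse* if it is smooth along $S$ and meets $S$ transversally. Curves and their equations are taken reduced.

Vitushkin conjectured that every curve through $0$ has a boundary component whose size is bounded below by an absolute constant. Jöricke [J] disproved the analogous statement for polynomial hulls. Orevkov [O, Theorem 1.1] disproved the conjecture itself, by a construction that also works in other strictly pseudoconvex domains.

Among algebraic curves through $0$ whose boundary components are all shorter than $\varepsilon$, let $n(\varepsilon)$ be the least number of boundary components and $d(\varepsilon)$ the least degree. Orevkov asked for the growth of both. He proved
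$$c\,\varepsilon^{-2}\le n(\varepsilon)\le C\varepsilon^{-3}$$
and suggested that $\varepsilon^{-3}$ is the true order. He stated no bound for $d(\varepsilon)$. His construction uses at least one line per edge of a Legendrian net, and such a net has at least $c\varepsilon^{-3}$ cells [O, Proposition 5.1]. I know of no later improvement.

We determine both exponents.

**Theorem 1.** For every $\alpha>0$ and all small $\varepsilon$,
$$c\,\varepsilon^{-3}\le n(\varepsilon)\le C\varepsilon^{-3},\qquad c_\alpha\,\varepsilon^{-2+\alpha}\le d(\varepsilon)\le C\varepsilon^{-2}.$$

Of these four inequalities, only the upper bound for $n(\varepsilon)$ was known. I do not know whether one can take $\alpha=0$.

One curve achieves both upper bounds. This gives a quantitative form of Orevkov's main theorem in the ball.

**Theorem 2.** Let $A_0=\{f_0=0\}$ be a transverse algebraic curve and let $P\subset A_0\cap B$ be finite. There is $C=C(f_0,P)$ such that for all small $\varepsilon$ there is a polynomial $f_\varepsilon$ with these properties:

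- $\deg f_\varepsilon\le C\varepsilon^{-2}$, and $f_\varepsilon$ vanishes on $P$;
- $\{f_\varepsilon=0\}$ is transverse and has at most $C\varepsilon^{-3}$ boundary components, all shorter than $\varepsilon$;
- $f_\varepsilon\to f_0$ locally uniformly in $B$ as $\varepsilon\to0$.

The lower bound for $n(\varepsilon)$ comes from a universal inequality.

**Theorem 3.** Let $A$ be an analytic curve near $\overline B$ with multiplicity $m\ge1$ at $0$. The lengths $\ell_i$ of its boundary components satisfy
$$\sum_i\ell_i^3\ge c\sqrt m,$$
with an absolute constant $c>0$.

The dependence on $m$ is sharp. Define $n_m(\varepsilon)$ like $n(\varepsilon)$, but require multiplicity at least $m$ at $0$.

**Theorem 4.** There is $\varepsilon_0>0$ such that, uniformly for $m\ge1$ and $\varepsilon<\varepsilon_0$,
$$n_m(\varepsilon)\asymp\sqrt m\,\varepsilon^{-3}+m\,\varepsilon^{-2}.$$

The idea of adding small linear discs and smoothing their crossings on $S$ is Orevkov's. We combine it with peak functions and a colouring argument in the style of Donaldson [Do]. The lower bounds use Henkin's kernel for $\bar\partial_b$ [H] and Lewy's extension theorem [L]. Standard facts on the ball and on positive currents are in [R] and [De].

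## 2. Preliminaries

Let $\sigma$ be normalized surface measure on $S$. The Korányi metric on $S$ is $\rho(z,\zeta)=|1-\langle z,\zeta\rangle|^{1/2}$. Its balls of radius $r\le1$ have measure $\asymp r^4$, and $\rho^2\le|z-\zeta|\le\sqrt2\rho$.

**The Heisenberg model.** In coordinates $(z,w)$ put
$$y=\operatorname{Im}w-|z|^2,\qquad \Omega=\{y>0\},\qquad M=\partial\Omega,\qquad o=(0,i).$$
The Cayley transform $z=z_2/(1+z_1)$, $w=i(1-z_1)/(1+z_1)$ is projective. It maps $B$ onto $\Omega$ and $0$ to $o$.

On $M$ we use the coordinates $z$ and $t=\operatorname{Re}w$. The complex tangents form the kernel of $\eta=dt+2\operatorname{Im}(\bar z\,dz)$. CR functions are those annihilated by $\bar Z=\partial_{\bar z}-iz\partial_t$. The *translations*
$$(z,w)\mapsto(z+z_0,\ w+2i\bar z_0z+t_0+i|z_0|^2),\qquad z_0\in\mathbb C,\ t_0\in\mathbb R,$$
act simply transitively on $M$. They preserve $y$, $dz$, $dz\wedge dw$, $\eta$ and $\bar Z$. The *dilations* are the maps $(z,w)\mapsto(sz,s^2w)$.

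**Reduction to transverse curves.** Let $A$ be analytic near $\overline B$. For $s<1$ close to $1$, the curve $A/s$ is transverse. As $s\to1$, the total length of the part of $A\cap sS$ near a boundary component of length $\ell$ has upper limit at most $2\ell$.

Indeed, away from finitely many points of $A\cap S$, we have $|z|^2-1=\pm x_1^k$ in suitable real-analytic coordinates on $A$. In a $\delta$-ball about an exceptional point the length is $O(\delta)$ uniformly in $s$, by Crofton's formula and uniform finiteness in subanalytic families.

So it suffices to prove lower bounds for $\sum\ell_i^3$, $\sum\ell_i^2$ and the degree for transverse curves. Their boundary components are smooth closed curves that are nowhere complex tangential.

**Lemma 5.** Let $\gamma\subset M$ be a smooth closed curve on which $\eta$ does not vanish, and put $\ell=\int_\gamma|dz|$. Then $\gamma$ bounds a Lipschitz disc $\Sigma\subset M$ with $\int_\Sigma|dz\wedge dw|\le C\ell^3$.

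Likewise, a boundary component of length $\ell$ of a transverse curve bounds a Lipschitz disc $\Sigma\subset S$ with $\int_\Sigma|dz_1\wedge dz_2|\le C\ell^3$.

*Proof.* Translate so that $0\in\gamma$. Then $|z|\le\ell$ on $\gamma$. Since $\eta$ has constant sign and $\int_\gamma dt=0$, we have $\int_\gamma|\eta|\le2\ell^2$. Hence
$$\max_\gamma|t|\le\int_\gamma|dt|\le4\ell^2.\tag{1}$$
Take the cone $\Sigma=\{(sz,st):(z,t)\in\gamma,\ 0\le s\le1\}$. On $M$ we have $dz\wedge dw=dz\wedge dt+iz\,dz\wedge d\bar z$, and each term contributes $O(\ell^3)$.

For a short curve in $S$, move one of its points to $(1,0)$ and apply the Cayley transform. For $\ell$ bounded below, use the fact that a closed curve in $S$ bounds a disc of area $O(\ell)$, namely the geodesic cone from a suitable point. ∎

**Lemma 6.** Let $W$ be $S$, or the intersection of $M$ with a Euclidean ball centred at $0$. Let $f$ be holomorphic near $W$, with $0$ a regular value of $f|_W$. Let $\Sigma$ be a finite sum of Lipschitz discs whose boundary in $W$ is the oriented curve $\Gamma=W\cap\{f=0\}$.

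Then there is $F\in L^1_{\rm loc}(W)$ such that $e^F=f$ almost everywhere and $\bar\partial_bF$ is a measure of mass at most $C\int_\Sigma|dz\wedge dw|$. Here $dz\wedge dw$ is the ambient holomorphic area form, and $C$ depends only on $W$.

*Proof.* The form $df/f$ is locally integrable on $W$. With the appropriate sign convention for $[\Sigma]$, the current $df/f-2\pi i[\Sigma]$ is closed. Since $H^1(W)=0$, it equals $dF$ for some $F\in BV_{\rm loc}$.

In a small ball disjoint from $\Gamma$, the integral cycle $[\Sigma]$ is the differential of an integer-valued function. So $e^F/f$ is locally constant on the connected set $W\setminus\Gamma$. Adding a constant to $F$ makes it $1$.

Finally, $df\wedge dz\wedge dw=0$, so
$$dF\wedge dz\wedge dw=-2\pi i[\Sigma]\wedge dz\wedge dw.$$
The left side is $\bar\partial_bF$ up to a fixed nonvanishing factor. ∎

## 3. Proof of Theorem 3

Let $A=\{f=0\}$ be transverse, with $f$ holomorphic near $\overline B$. Put $\Lambda=\sum\ell_i^3$ and $\bar L=\zeta_1\partial_{\bar\zeta_2}-\zeta_2\partial_{\bar\zeta_1}$. Lemmas 5 and 6 give $F\in L^1(S)$ with $e^F=f$, such that $\mu=\bar LF$ is a measure with $\|\mu\|\le C\Lambda$.

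**Step 1: $F$ is holomorphic up to a controlled error.** For $z,\zeta\in S$ and $0<s\le1$ put $a=\langle\zeta,z\rangle$ and
$$K_s(z,\zeta)=\frac{\bar z_2\bar\zeta_1-\bar z_1\bar\zeta_2}{|1-sa|^2}.$$
Here $K_1$ is Henkin's kernel. The numerator has squared modulus $1-|a|^2$, so $|K_s|\le C\rho^{-3}$, which is integrable. For $s<1$, differentiation in $\zeta$ gives
$$\bar LK_s=\frac1{(1-s\bar a)^2}-P_s,\qquad P_s=\frac{(1-s)(1+a)}{(1-sa)(1-s\bar a)^2}.$$

Integrating over $S$ shows that $\int P_s\,d\sigma=1$. Since $a$ is uniformly distributed in the unit disc, $\int|P_s|\,d\sigma\le C$. Also $P_s\to0$ uniformly away from the diagonal as $s\to1$. Thus $P_s$ is an approximate identity.

Define
$$H(z)=\int\frac{F(\zeta)\,d\sigma(\zeta)}{(1-\langle z,\zeta\rangle)^2}\quad(z\in B),\qquad G(z)=\int K_1(z,\zeta)\,d\mu(\zeta)\quad(z\in S).$$
Integration by parts gives $H(sz)=\int P_sF\,d\sigma-\int K_s\,d\mu$, which tends to $F-G$ in $L^1(S)$. So $H$ belongs to the Hardy space $H^1(B)$ and has boundary values $F-G$.

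For $\rho(z,\zeta)^2>2|\theta|$ we have $|K_1(e^{i\theta}z,\zeta)-K_1(z,\zeta)|\le C|\theta|\rho^{-5}$. On the remaining set we bound the two kernels separately. This gives
$$\int_S|G(e^{i\theta}z)-G(z)|\,d\sigma(z)\le C\Lambda|\theta|^{1/2}.\tag{2}$$

**Step 2: restriction to a disc.** Let $s=1-1/m$, and let $p_s$ be the Poisson kernel of the unit disc at $s$, normalized to have integral $1$. For $\zeta\in S$ put
$$\varphi_\zeta(\theta)=G(e^{i\theta}\zeta)-G(\zeta),\qquad \delta(\zeta)=\int_{-\pi}^{\pi}|\varphi_\zeta|\,p_s\,d\theta.$$
By (2), $\int\delta\,d\sigma\le C\Lambda/\sqrt m$.

For almost every $\zeta$, the function $\lambda\mapsto H(\lambda\zeta)$ is in $H^1$ of the disc, with boundary values given by $F-G$. Then
$$g(\lambda)=f(\lambda\zeta)\exp\big(-H(\lambda\zeta)-G(\zeta)\big)$$
is in the Smirnov class and has boundary values $e^{\varphi_\zeta}$.

Every function $h$ in the Smirnov class satisfies $\log|h(s)|\le\int\log|h|\,p_s\,d\theta$. Apply this to $g/\lambda^m$ and to $g-1$. Using $|e^\varphi-1|\le|\varphi|e^{|\varphi|}$ and Jensen's inequality, we get
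$$|g(s)|\le s^me^{\delta}\le e^{\delta-1},\qquad|g(s)-1|\le\delta e^\delta.$$
Hence $1\le(e^{-1}+\delta)e^\delta$, which forces $\delta(\zeta)>1/4$. Therefore $C\Lambda/\sqrt m\ge1/4$. ∎

## 4. Proof of Theorem 2

Let $\Gamma_0=A_0\cap S$, which we may assume nonempty. Constants in this section may depend on $f_0$ and $P$, but not on the small parameter $r$. We construct a curve of degree $O(r^{-2})$ with $O(r^{-3})$ boundary components, each of length $O(r)$. Taking $r=\varepsilon/C$ then proves the theorem.

Curves cut on $S$ by complex curves carry the boundary orientation.

### Step 1: a combinatorial pattern

A *pattern* is a finite union of disjoint oriented circles with finitely many marked points, paired by abstract *edges*. A *circuit* is traced by following a circle to the next marked point, crossing the edge there, and repeating.

For generic $\phi$, the set $\Sigma=\{z\in S:e^{-i\phi}f_0(z)\in[0,\infty)\}$ is a smooth oriented surface with boundary $\Gamma_0$. Let $X\subset\Sigma$ be a maximal $r$-separated set for $\rho$. The $\rho$-balls of radius $r/2$ about its points are disjoint and lie in a neighbourhood of $\Sigma$ of measure $O(r)$. So $|X|=O(r^{-3})$.

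Choose generic radii $r_x\in(r,2r)$ and draw on $\Sigma$ the curves $\rho(\cdot,x)=r_x$, for $x\in X$. They form a graph with four-valent interior vertices and one-valent vertices on $\Gamma_0$. Every complementary region lies in a $\rho$-ball of radius $2r$. Discard closed curves that carry no vertex.

Each vertex is a nondegenerate solution of four real polynomial equations of bounded degree. By Bézout's theorem, every $\rho$-ball of radius $r$ contains $O(1)$ vertices.

Remove a small disc about each interior vertex. The oriented boundary of the remaining surface, with the edges of the graph, is a pattern. Each circuit runs along the boundary of a single region. So there are $O(r^{-3})$ circuits, each with $O(1)$ edges.

On $\Gamma_0$, the quantity $\rho^2$ is locally comparable to arc length. Hence consecutive marked points on $\Gamma_0$ are joined by arcs of length $O(r^2)$. Divide $\Gamma_0$ into arcs of length $\asymp r^2$, and space the $O(1)$ marked points in each arc evenly, keeping their order. They are now $cr$-separated for $\rho$.

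### Step 2: realization by complex lines

The *circle with centre $a\in S$ and size $s$* is $S\cap\{\langle z,a\rangle=1-s^2\}$. It has length $O(s)$, and its points are at $\rho$-distance $s$ from $a$. We realize the pattern as follows.

- Keep $\Gamma_0$ and its marked points.
- For each interior vertex $v$, take a circle of size $r$ with centre within $r$ of $v$. Mark four equally spaced points on it, in the prescribed cyclic order.
- For each edge, with marked endpoints $p,q$, choose a point $x\in S$. Add the two circles cut by the complex lines $px$ and $qx$.

The points $p,q,x$ are the *nodes*. Suppose there are no other intersections. Smooth every node by joining each incoming branch to the outgoing branch of the other curve. A circuit with $j$ edges then becomes one closed curve made of $3j$ arcs, and every component arises in this way.

To make the choices uniformly in $r$, we use the affine *chart at $p\in S$*:
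$$\Phi_p(z,w)=(1+ir^2w/2)\,p+rz\,(-\bar p_2,\bar p_1).$$
As $r\to0$, in these charts $S$ converges smoothly on compact sets to $M$, and $\rho/r$ converges to a metric on $M$. A circle of size $s\asymp r$ at distance $O(r)$ from $p$ subconverges to the section of $M$ by a line. That section projects to a circle of radius $\lim\sqrt2s/r$ in the $z$-plane.

Put $\beta(p)=\max(|f_0(p)|,r)$. By transversality, $f_0\circ\Phi_p/\beta(p)$ subconverges to a nonzero affine function of $z$. So $\Gamma_0$ either disappears in the limit or becomes the section of $M$ by a line $z=\text{const}$.

For an edge $pq$, choose $x$ in the chart at $p$ from a fixed bounded open set on which $z(x)$ is at distance more than $1$ from $z(p)$ and $z(q)$. The two lines then have bounded slope. So all circles have size in $[r/K,Kr]$ for a fixed $K$, and each $\rho$-ball of radius $r$ meets $O(1)$ of them.

Call a partial realization *$c$-generic* if:

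- its marked points and nodes are $cr$-separated, and each is at distance at least $cr$ from the curves not prescribed to contain it;
- curves without a prescribed common node are at distance at least $cr$;
- at each node, the two complex curves meet at an angle at least $c$ in the chart at that node.

**Claim.** For some $c>0$ and all small $r$, there is a $c$-generic complete realization.

First we show that, for small $r$, a $c$-generic partial realization can be extended by one vertex circle, or by one pair of edge circles, to a $c'$-generic one. Here $c'>0$ depends only on $c$ and the constants above.

If not, take a sequence of counterexamples with $r\to0$ and $c'\to0$, and pass to a limit in the charts. Only finitely many limit curves matter, and they are sections of $M$ by lines. Exclude the following choices:

- for a vertex, the centres whose circle meets an existing curve;
- for an edge, the points $x$ on a line joining $p$ or $q$ to another point of an existing curve.

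Each excluded set has dimension at most two in the three-manifold $M$. Any other choice creates only the prescribed intersections, because distinct lines meet at most once. Approximating this choice along the sequence gives a contradiction.

Now colour the vertices and edges with $O(1)$ colours, so that objects of the same colour are more than $K'r$ apart, where $K'$ is a large constant. Objects of one colour can be added simultaneously and independently. Add the vertex circles first and then the edge circles. The genericity constant deteriorates only a bounded number of times. This proves the claim.

### Step 3: a bounded holomorphic equation

Put
$$\psi_{a,s}(z)=\left(\frac{s^2}{s^2+1-\langle z,a\rangle}\right)^3.$$
Fix a small $\kappa<1/K$ and let $B'=\{|z|<1+\kappa^2r^2/2\}$. For $\kappa r\le s\le Kr$ we have on $B'$
$$|\psi_{a,s}(z)|\le C\big(1+|1-\langle z,a\rangle|/s^2\big)^{-3}.$$
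A $\rho$-ball of radius $Tr$, $T\ge1$, contains $O(T^4)$ centres and nodes, while this bound decays like $T^{-6}$. So sums of $|\psi_{a,s}|$ over centres or nodes are uniformly bounded on $B'$, with uniformly small tails.

In $B'$, the function $1-8\psi_{a,s}$ vanishes exactly on the line $\langle z,a\rangle=1-s^2$, and vanishes simply there. Let
$$E=\prod(1-8\psi_{a,s}),$$
the product over all the small circles. It is uniformly bounded on $B'$. In the charts, every limit of $f_0E/\beta(p)$ vanishes exactly, and simply, on the limit configuration of lines.

By compactness, in the chart at a node $\nu$ we can write
$$f_0E/\beta(\nu)=b_\nu l_1l_2,\qquad |b_\nu|\asymp1.$$
Here $b_\nu$ is a constant and $(l_1,l_2)$ are holomorphic coordinates with uniform bounds on a neighbourhood of uniform size. Both branches are transverse to $S$, so we can normalize these coordinates so that $B$ is given by $\operatorname{Im}(l_1+l_2)>O(|l|^2)$.

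We have $\psi_{\nu,\kappa r}(\nu)=1$. Since the nodes are $cr$-separated,
$$\sum_{\nu'\ne\nu}|\psi_{\nu',\kappa r}(\nu)|\le C\kappa^6<1/2$$
for small $\kappa$. A Neumann series therefore interpolates any bounded data at the nodes by a combination of the $\psi_{\nu,\kappa r}$ with bounded coefficients. Choose two such combinations $\Psi_1,\Psi_2$ with $(f_0\Psi_1+r\Psi_2)(\nu)=b_\nu\beta(\nu)$ at every node, and set
$$g=f_0(E+\delta\Psi_1)+\delta r\Psi_2.$$
Near a node, the equation $g=0$ reads
$$l_1l_2=-\delta\,(1+O(|l|)).\tag{3}$$

We check that (3) gives the required smoothing (compare [O, Lemma 3.7]). On the hyperplane $\operatorname{Im}(l_1+l_2)=0$ write $l_1=x_1+ix_3$ and $l_2=x_2-ix_3$. For $a\ge0$, the equation $l_1l_2=-a$ is equivalent to
$$x_3=0,\qquad x_1x_2=-a.$$
It is regular at every solution other than the origin. The two axes are oriented by increasing $x_1$ and $x_2$. So for $a>0$, each branch of the hyperbola joins one incoming half-axis to the other outgoing half-axis.

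Rescale by $\lambda$ in each region $|l|\asymp\lambda\ge\sqrt\delta$, and by $\lambda=\sqrt\delta$ in $|l|\le 2\sqrt\delta$. Then (3) on $S$ becomes an $O(\lambda)$-perturbation of this model with $a=\delta/\lambda^2$. The implicit function theorem applies uniformly in a small fixed neighbourhood of the node. For small $\delta$, it also applies uniformly outside these neighbourhoods.

We can thus fix $\delta>0$, independent of $r$, so that $\{g=0\}\cap S$ is the smoothing described in Step 2. Each of its $O(r^{-3})$ components has bounded length in a chart, hence length $O(r)$ in $S$.

Moreover, in the chart at $p$, the function $g/\beta(p)$ has bounded derivatives and is uniformly transverse to zero on $S$. So there is $c_1>0$ such that these conclusions survive every holomorphic perturbation bounded by $c_1\max(|f_0|,r)$ on $B''=\{|z|<1+\kappa^2r^2/4\}$.

### Step 4: polynomial approximation

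Let $J_D\ge0$ be a Jackson kernel: a trigonometric polynomial of degree at most $D$ with $\int J_D=1$ and $\int|\theta|J_D\le C/D$. If $u$ is holomorphic and bounded on $B'$, then
$$u_D(z)=\int_{-\pi}^{\pi} u(e^{i\theta}z)J_D(\theta)\,d\theta$$
is a polynomial of degree at most $D$. Cauchy's estimate gives $|u-u_D|\le C\|u\|_\infty/(Dr^2)$ on $B''$.

Take $D=\lceil C'r^{-2}\rceil$ with $C'$ large. The polynomial
$$\tilde f=f_0\,(E+\delta\Psi_1)_D+\delta r\,(\Psi_2)_D$$
then differs from $g$ by at most $\frac12c_1\max(|f_0|,r)$ on $B''$.

On each ball $|z|\le s_0<1$, each of the $O(r^{-3})$ functions $\psi$ is $O(r^6)$. Hence $\tilde f=f_0+O(r^3)$ there. Subtract an interpolation polynomial of bounded degree, with coefficients $O(r^3)$, to make the result vanish on $P$. For small $r$ the total perturbation is still allowed. This proves Theorem 2. ∎

## 5. Proof of Theorem 4

**Lower bound.** Lelong's inequality and Stokes' theorem give $\pi m\le\operatorname{Area}(A\cap B)\le C\sum\ell_i^2$. Combine this with Theorem 3.

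**Upper bound.** Take $f_0=\sum_j\binom mj^{1/2}a_jz_1^{m-j}z_2^j$, with independent standard complex Gaussians $a_j$. By unitary invariance, $|Lf_0/f_0|$ has at each point of $S$ the distribution of $\sqrt m\,|a_1/a_0|$. So we can fix $f_0$ with distinct linear factors and
$$\int|Lf_0/f_0|\,d\sigma\le C\sqrt m.$$

Build the pattern of Step 1 using a maximal $r$-separated set $X$ in all of $S$, without respacing the marked points. Choose $\phi$ and the radii $r_x$ independently and uniformly at random.

Where $\rho_x=\rho(\cdot,x)$ lies in $(r,2r)$, its complex tangential derivatives are $O(1)$, and its derivative along the circles $e^{i\theta}z$ is $O(1/r)$. The derivative of $\arg f_0$ along these circles is $m$. By the area formula and bounded overlap, the expected number of interior vertices is at most
$$Cr^{-2}\sum_{x\ne x'}\int_{\{r<\rho_x,\rho_{x'}<2r\}}|d\arg f_0\wedge d\rho_x\wedge d\rho_{x'}|\le C(mr^{-2}+\sqrt m\,r^{-3}).$$
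Similarly, the expected number of vertices on $\Gamma_0$, which has length $2\pi m$, is $O(mr^{-2})$. Fix a generic choice with $O(mr^{-2}+\sqrt m\,r^{-3})$ vertices.

Adding an edge between two arcs of one circuit splits that circuit in two. So a circuit with $j$ edges can be split into at most $j$ circuits with at most three edges each. The new edges also join points at distance $O(r)$. We obtain $O(mr^{-2}+\sqrt m\,r^{-3})$ circuits.

Realize this pattern as in Step 2, with as many marked points on each vertex circle as needed. Only qualitative genericity is required now, and the same dimension count gives it directly in $S$. Every arc has length at most $Cr$, with $C$ absolute.

Let $E$ be the product of the affine equations of the added lines. Choose a polynomial $\Psi$ that vanishes to order $m+1$ at $0$ and has the values at the nodes required for (3). For small $\delta$, the curve $f_0E+\delta\Psi=0$ has multiplicity $m$ at $0$. It has one boundary component for each circuit, of length $O(r)$. Take $r=\varepsilon/C$. ∎

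## 6. The lower bound for the degree

We work in the Heisenberg model. We show that a curve with short boundary components and small area can be magnified about a suitable point so that its area drops almost quadratically. Iterating contradicts Lelong's lower bound.

Let $\mathbb B_s$ be the Euclidean ball of radius $s$ about $0$. Lewy's theorem [L] says that all smooth CR functions on a given neighbourhood of $0$ in $M$ extend holomorphically to a common one-sided neighbourhood in $\Omega$, continuously up to $M$. By dilation, we can fix an absolute constant $R\ge10^4$ such that smooth CR functions on $M\cap\mathbb B_{R/8}$ extend to $\Omega\cap\{|w|<200\}$.

An *$\varepsilon$-curve* is an algebraic curve $X\ni o$, transverse to $M$, such that every component of $X\cap M$ meeting $\mathbb B_R$ is a closed curve with $\int|dz|\le\varepsilon$. Put
$$k(X)=\operatorname{Area}(X\cap\mathbb B_R).$$
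By Lelong's inequality, $k(X)\ge\pi$.

For $q\in\Omega$, let $T_q$ be the dilation by $\sqrt{y(q)}$ followed by the translation for which $T_q(o)=q$. Fix a smooth radial function $\chi\ge0$, supported in $\mathbb B_{2R}$ and equal to $1$ on $\mathbb B_R$.

**Lemma 7.** For an $\varepsilon$-curve $X$, the length of $X\cap M\cap\mathbb B_{R/2}$ is at most $Ck(X)^2$.

*Proof.* Put $k=k(X)$ and let $\omega$ be area measure on $X\cap\mathbb B_{0.9R}$. By Lelong monotonicity, balls of radius $s$ have $\omega$-measure at most $Cks^2$. For $p=(z,w)$ and $p'=(z',w')$ put
$$Q(p,p')=w-\bar w'-2iz\bar z'.$$

Suppose that $|Q(p_1,p')|$ and $|Q(p_2,p')|$ are less than $s<1$. Then $|w_1-w_2-2i(z_1-z_2)\bar z'|<2s$. If $|z_1-z_2|\le\sqrt s$, this gives $|p_1-p_2|\le C\sqrt s$. Otherwise $p_1$ and $p_2$ determine $p'$ to within $C\sqrt s$. So such triples have measure at most $Ck^3s$. By Cauchy–Schwarz, as in the Kővári–Sós–Turán argument,
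$$(\omega\times\omega)\{|Q|<s\}\le Ck^2\sqrt s.$$
It follows that $\iint\big|\log|Q|\big|\,d\omega\,d\omega\le Ck^2$.

Give the second factor of $X\times X$ the conjugate complex structure, so that $Q$ is holomorphic. By the Poincaré–Lelong formula, the complex curve $Y=\{Q=0\}\subset X\times X$ has area at most $Ck^2$ in $\mathbb B_{0.8R}\times\mathbb B_{0.8R}$.

The function $|p-p'|$ is convex, hence plurisubharmonic. Integrating by parts against a cutoff shows that the positive measure $dd^c|p-p'|\wedge[Y]$ has mass at most $Ck^2$ in $\mathbb B_{0.7R}\times\mathbb B_{0.7R}$.

Let $\gamma$ be a real-analytic arc-length parametrization of an arc of $X\cap M$. For complex $\tau$ near the real axis, $Y$ contains the points $(\gamma(\tau),\gamma(\bar\tau))$. On them, $|p-p'|=2|\operatorname{Im}\tau|(1+o(1))$. So this measure dominates a fixed multiple of arc length on the diagonal copy of $X\cap M$. ∎

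**Lemma 8.** Let $v\le0$ be subharmonic on $D=\{|\tau|<100\}$, with $\|v\|_{L^1(D)}\le N$. Let $g$ be harmonic on the upper half of $D$, with $v\le g\le0$. Suppose that $g$ is continuous up to the real axis and equals $v$ there.

For $0<a\le10$, let $\lambda$ be the first-order Taylor polynomial of $g$ at $ia$. Then
$$a^{-2}\int_{|\tau|<2a}|v-\lambda|\le Ca\,\big(\partial_{\operatorname{Im}\tau}g(ia)+C_0N\big),$$
with absolute constants. In particular, the expression in parentheses is nonnegative.

*Proof.* On $|\tau|<80$ write $v=\int\log|\tau-b|\,d\omega(b)+e_1$, where $\omega$ is the Riesz measure in that disc and $e_1$ is harmonic. The mass of $\omega$ and the $L^1$ norm of $e_1$ are $O(N)$.

Let $b^-$ be whichever of $b,\bar b$ lies in the closed lower half-plane. The function
$$e_2=g-\int\log|\tau-b^-|\,d\omega(b)-e_1$$
is harmonic in the upper half-disc, with $L^1$ norm $O(N)$. Its boundary values on the real axis are zero in the $L^1_{\rm loc}$ sense. By reflection it extends to an odd harmonic function. So $\nabla e_1$ and $\nabla e_2$ are $O(N)$ on $|\tau|<40$, and $e_2(ia)=O(Na)$. In particular,
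$$\partial_{\operatorname{Im}\tau}g(ia)=I+O(N),\qquad I=\int\frac{a+|\operatorname{Im}b|}{|ia-b^-|^2}\,d\omega(b).$$

Let $\lambda_b$ be the first-order Taylor polynomial of $\log|\tau-b^-|$ at $ia$. Then
$$a^{-2}\int_{|\tau|<2a}\big|\log|\tau-b|-\lambda_b\big|\le Ca\,\frac{a+|\operatorname{Im}b|}{|ia-b^-|^2}.$$
To see this, scale to $a=1$. For $|b|\le10$, the left side is bounded above and the right side is bounded below. For $|b|>10$, replacing $b$ by $b^-$ costs $O(|\operatorname{Im}b|/|b|^2)$, and the Taylor remainder is $O(|b|^{-2})$.

Integrating in $b$ and adding the contributions of $e_1$ and $e_2$ gives the bound $Ca(I+N)$. ∎

**Lemma 9.** Let $u\le0$ be plurisubharmonic on $\mathbb B_{R/8}$, with $L^1$ norm at most $C_1$. Suppose that $u|_M$ is the real part of a smooth CR function. Let $X$ be any algebraic curve through $o$.

Then for $0<\theta<\theta_0$ there is $q\in X$ with $y(q)=\theta^2$, $|w(q)|\le8$ and
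$$\int(u\circ T_q)\,\Delta\chi\le C\theta^2\log(1/\theta).$$
The constants $C$ and $\theta_0$ depend only on $C_1$.

*Proof.* Let $h$ be the pluriharmonic extension of $u|_M$ to $\Omega\cap\{|w|<200\}$. The maximum principle on the discs $w=\text{const}$ gives $u\le h\le0$. Put
$$b=100R^2\theta^2,\qquad\mathcal K=\{y\ge\theta^2,\ |w|\le8\},\qquad U(q)=\frac{\partial h}{\partial\operatorname{Im}w}\big(q+(0,ib)\big).$$
The set $\mathcal K$ is compact, and $U$ is pluriharmonic near it.

*A lower bound for $U$.* Fix $q\in\mathcal K$ and translate so that $q=(0,iy(q))$. Translations commute with $\partial/\partial\operatorname{Im}w$. Let $u_s(w)$ be the mean of $u(\cdot,w)$ over the circle $|z|=s$.

This mean is increasing and convex in $\log s$. Its $L^1$ norm on $|w|<101$ is bounded for $s=1/2$ and $s=1$. So for $2R\theta\le s\le4R\theta$, that norm is at most $N:=C\log(1/\theta)$.

By the mean value property, $u_s(w)\le h(0,w)\le0$ for $\operatorname{Im}w\ge s^2$, and $u_s(w)=h(0,w)$ for $\operatorname{Im}w=s^2$. Apply Lemma 8 to these two functions, with
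$$\tau=w-is^2,\qquad a=y(q)+b-s^2.\tag{4}$$
It shows that $V:=U+C_0N$ is nonnegative at $q$. So $V\ge0$ on $\mathcal K$.

*Choice of $q$.* Since $h$ has bounded $L^1$ norm near $o$, we have $V(o)\le N':=C'N$. In the original coordinates, consider the pluriharmonic function
$$V+2N'\operatorname{Re}\sqrt{-iw}.$$
It is at most $3N'$ at $o$, and at least $4N'$ on $\mathcal K\cap\{|w|=8\}$. By the minimum principle on $X\cap\mathcal K$, there is $q\in X\cap\mathcal K$ with $y(q)=\theta^2$ and $V(q)\le3N'$.

*The estimate at $q$.* Use (4) for this $q$. Now $a\asymp\theta^2$, and the disc $|\tau|<2a$ contains $\{|w|<b\}$. The polynomial $\lambda$, as a function of $w$, is the Taylor polynomial of $h(0,\cdot)$ at $i(\theta^2+b)$. So it does not depend on $s$. Put
$$\varphi(z,w)=u_{\theta|z|}(\theta^2w)-\lambda(\theta^2w).$$
Lemma 8 gives
$$\int_{|w|<2R}|\varphi(z,w)|\le C\theta^2N\qquad\text{whenever }2R\le|z|\le4R.$$
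Monotonicity and convexity in $\log|z|$ extend this to $|z|<2R$, with an extra factor $C\log(4R/|z|)$. Hence $\|\varphi\|_{L^1(\mathbb B_{2R})}\le C\theta^2N$. Since $\chi$ is radial and $\lambda$ is affine, $\int(u\circ T_q)\Delta\chi=\int\varphi\,\Delta\chi$. ∎

**Proposition 10.** There is an absolute constant $C_2$ such that for every small $\theta>0$ there is $\delta>0$ with the following property. If $X$ is an $\varepsilon$-curve and $k(X)\varepsilon^2\le\delta$, then there is an $(\varepsilon/\theta)$-curve $X'$ with
$$k(X')\le C_2\,\theta^2\log(1/\theta)\,k(X).$$

*Proof.* Fix $\theta$, and let $X_n$ be $\varepsilon_n$-curves with $k_n\varepsilon_n^2\to0$, where $k_n=k(X_n)$. In particular $\varepsilon_n\to0$. It suffices to prove the conclusion for some member of every such sequence.

A closed positive $(1,1)$-current of bounded mass in a ball has a potential with bounded $L^1$ norm in a smaller ball. So $X_n$ has a holomorphic equation $f_n$ on $\mathbb B_{R/2}$ such that $u_n=k_n^{-1}\log|f_n|$ is nonpositive, with $L^1$ norm at most an absolute constant $C_1$.

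Pass to a subsequence converging in $L^1_{\rm loc}$ to a plurisubharmonic function $u$. Then $u_n|_M\to u|_M$ as distributions. This follows from the Riesz decomposition, because the Newtonian potential of a smooth compactly supported density on $M$ is continuous.

Let $W=M\cap\mathbb B_{R/4}$. By (1), for large $n$ the components of $X_n\cap M$ that meet $W$ lie in $\mathbb B_{R/2}$. By Lemma 7, the numbers $\ell_i=\int|dz|$ for these components satisfy
$$\sum\ell_i^3\le C\varepsilon_n^2k_n^2=o(k_n).$$
Lemmas 5 and 6 therefore give real functions $v_n$ on $W$ with $\bar Z(u_n+iv_n)\to0$.

It follows that $\bar Zv_n$ and its conjugate $Zv_n$ converge as distributions. So does $\partial_tv_n$, because $[Z,\bar Z]=-2i\partial_t$. Thus $dv_n\to dv$ for some real distribution $v$, and $\bar Z(u+iv)=0$ on $W$.

Let $\tilde u$ be the average of $u\circ T$ over translations $T$, with respect to a smooth probability density supported near the identity. Then $\tilde u$ satisfies the hypotheses of Lemma 9. It can be taken arbitrarily close to $u$ in $L^1(\mathbb B_{R/8})$.

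Apply Lemma 9 to $\tilde u$ and $X_n$ to get a point $q_n$, and put $X_n'=T_{q_n}^{-1}X_n$. For small $\theta$ we have $T_{q_n}\mathbb B_{2R}\subset\mathbb B_{R/8}$, so $X_n'$ is an $(\varepsilon_n/\theta)$-curve. By the Poincaré–Lelong formula,
$$\frac{k(X_n')}{k_n}\le C\int(u_n\circ T_{q_n})\Delta\chi\le C\theta^2\log(1/\theta)+C_\theta\|u_n-\tilde u\|_{L^1(\mathbb B_{R/8})}.$$
The last term is less than $\theta^2$ if $\tilde u$ is close enough to $u$ and $n$ is large. ∎

**Proof of Theorem 1.** The upper bounds follow from Theorem 2, applied to a line through $0$ with $P=\{0\}$. The lower bound for $n(\varepsilon)$ follows from Theorem 3.

It remains to bound the degree from below. We may assume $\alpha<1$. Let $A\ni0$ be a transverse curve of degree $d$ whose boundary components are shorter than $\varepsilon$. After a unitary map, $(-1,0)\notin A$. The Cayley transform then gives an $\varepsilon_0$-curve $X_0$ with
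$$\varepsilon_0=C\varepsilon,\qquad k(X_0)\le\pi R^2d.$$

Choose a small $\theta$ with $C_2\theta^2\log(1/\theta)\le\theta^{2-\alpha}$, and take the corresponding $\delta$. Apply Proposition 10 for as long as its hypothesis holds. This produces $\varepsilon_j$-curves $X_j$, with $\varepsilon_j=\theta^{-j}\varepsilon_0$, whose areas $k_j=k(X_j)$ satisfy $k_{j+1}\le\theta^{2-\alpha}k_j$.

Since $k_j\ge\pi$, the process stops. At the last step, $k_j\varepsilon_j^2>\delta$. The quantity $k_j\varepsilon_j^{2-\alpha}$ never increases, so
$$\pi R^2d\,\varepsilon_0^{2-\alpha}\ \ge\ k_j\varepsilon_j^{2-\alpha}=k_j^{\alpha/2}\,(k_j\varepsilon_j^2)^{1-\alpha/2}\ \ge\ \delta^{1-\alpha/2}.$$
Hence $d\ge c_\alpha\varepsilon^{-2+\alpha}$. ∎
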